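\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Nonlinear Schr\"odinger Equation for a BCS Condensate\\ on the Dispersive Time Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting from the Bogoliubov-de Gennes equation at zero temperature, with fixed density and interaction, we prove that the condensate follows a Galilean invariant nonlinear Schr\"odinger equation with an explicit nonlocal term. For waves of length $1/\ep$ and amplitude $\ep^2$ the relative error is $O(\ep)$ up to times of order $\ep^{-3}$, on which dispersion and nonlinearity both act. The estimate is uniform in the volume and allows rough and mixed initial states. At weak coupling we evaluate the nonlocal term, and show that the local equation of Ao, Thouless, and Zhu is wrong at relative order one on this time scale.
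\end{abstract}

\noindent PACS numbers: 74.20.Fg; 67.85.De; 03.75.Kk

\bigskip

The Ginzburg-Landau equation\cite{gl} describes a superconductor at rest near its transition temperature, and its microscopic origin is understood both formally\cite{gorkov} and rigorously\cite{fhss}. The motion of the condensate is a harder question. Near the transition, the Bogoliubov-de Gennes (BdG) dynamics does not reduce to the dissipative time-dependent Ginzburg-Landau equation\cite{fhss2}. At zero temperature Ao, Thouless, and Zhu\cite{atz} obtained from a Born-Oppenheimer ansatz a Galilean invariant nonlinear Schr\"odinger equation, which agrees with the BCS effective action to leading order in gradients\cite{aatz}. The next order is known from formal derivative expansions\cite{sw,schakel}, and it has a different form. Quantum pressure bends the sound branch upward, whereas for a weak contact interaction the branch bends downward\cite{schakel,kcs}. Van Loon et al.\cite{vanloon} modelled nonlinear waves with such a dispersion by adjusting a coefficient in an order parameter equation, and noted the lack of a simple counterpart of the Gross-Pitaevskii equation. Proofs of an effective dynamics exist in other regimes: for tightly bound pairs at vanishing density\cite{hs}, and in a semiclassical mean-field scaling\cite{cls}. We know of no controlled derivation of the gradient term at finite density.

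In this paper we give such a derivation. The result is eq.~\eqref{nls}, with the error bound \eqref{main}. No form of the solution is assumed. Instead we use a relative energy, in the manner of Refs.\cite{rel}, and remove the fast degrees of freedom by correctors, as is done for lattice gases\cite{emy}. The new step is to build the correctors from gauge invariant local observables, so that the drifting phase of the condensate never has to be controlled. The scaling is the one familiar from long waves in a Bose condensate\cite{kdv}, and a nonlocal interaction has been used before to adjust a phonon spectrum\cite{pr}. We then discuss the existence of the waves, the Bogoliubov-Anderson mode at weak coupling, and the failure of the local equation. We consider a neutral s-wave system and, as in Refs.\cite{fhss,hs}, omit the Hartree and exchange terms.

Put $\hbar=m=1$, $R=(r_1+r_2)/2$ and $r=r_1-r_2$. A singlet state is an operator $0\le\Gamma\le1$ formed from the one-body density matrix $\gamma(r_1,r_2)$ and the symmetric pair wavefunction $\alpha(r_1,r_2)$. It obeys
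\begin{equation}\label{bdg}
i\partial_t\Gamma=[H,\Gamma],\qquad
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},\qquad
H=\begin{pmatrix}\xi&\Delta\\ \bar\Delta&-\xi\end{pmatrix},
\end{equation}
with $\xi=p^2/2-\mu_0$, $\mu_0>0$, and $\Delta(r_1,r_2)=U(r)\alpha(r_1,r_2)$. The potential $U$ is a radial Schwartz function on $\mathbb R^3$ with $\hat U<0$, for example a Gaussian well of any depth.

States are periodic, with an arbitrary cell, and have finite kinetic energy. We write $\av$ for the average over $R$. The trace $\Tr$, and scalar products and norms of periodic kernels, are per unit volume, while $\tr$ is the ordinary trace. Kernels are also regarded as functions of $(R,p)$ or $(k,p)$, where $k$ is conjugate to $R$ and $p$ to $r$. Integrals over $p$ carry the factor $(2\pi)^{-3}$, and repeated indices are summed.

The map $\alpha\mapsto\Delta$ is bounded in operator norm and in $H^1$. The usual Duhamel iteration therefore gives a global solution conserving the energy $\Tr\xi\gamma+\frac12\la\alpha,U\alpha\ra$; compare Ref.\cite{hs}. The density $\rho=\int\gamma\,dp$ and the current $j=\int p\gamma\,dp$ satisfy
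\begin{equation}\label{cons}
\partial_t\rho+\nabla\cdot j=0,\qquad \partial_tj_a+\partial_bT_{ab}=0,
\end{equation}
\[
T_{ab}(R)=\int p_ap_b\gamma\,dp-\frac12\int_{-1/2}^{1/2}ds\int dr\;r_a\partial_bU(r)\,|\alpha(R-sr,r)|^2 .
\]

{\it Uniform states}.
By Theorem 2 of Ref.\cite{hs08}, the energy has a translation invariant minimizer $\Gamma_0$ with nonzero gap, unique up to a phase and hence radial. Since $\hat U<0$, the phase can be chosen so that $\Delta_0(p)>0$ for all $p$. With $E=(\xi^2+\Delta_0^2)^{1/2}$, $\cos\vt=\xi/E$ and $\sin\vt=\Delta_0/E$,
\[
\gamma_0=\tfrac12(1-\cos\vt),\qquad\alpha_0=-\tfrac12\sin\vt,\qquad K_0\alpha_0=0,\qquad K_0=2E+U .
\]
Iteration of the gap equation shows that $\vt$ is a Schwartz function. The gap equation also gives
\begin{equation}\label{gsr}
\la\alpha_0f,K_0\alpha_0f\ra=\tfrac12\iint|\hat U(p-p')|\,\alpha_0(p)\alpha_0(p')\,|f(p)-f(p')|^2 .
\end{equation}
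As $U$ is relatively compact, $K_0\gtrsim1-\mathcal P$, where $\mathcal P$ projects on $\alpha_0$. For the same reason the positive operator
\[
A_0=2E+\cos\vt\,U\cos\vt=\cos\vt\,K_0\cos\vt+2E\sin^2\vt
\]
is invertible. Both $A_0^{-1}$ and $K_0^{-1}$, the latter on $\alpha_0^\perp$, preserve the Schwartz class, by the same iteration.

The derivative of the gap equation $\xi\sin\vt-\Delta_0\cos\vt=0$ with respect to $\vt$ is $A_0/2$. Its solution therefore continues smoothly in the chemical potential, in weighted Sobolev spaces of any order, with
\[
\partial_\mu\vt=2x_0,\qquad x_0=A_0^{-1}\sin\vt,\qquad d\rho/d\mu=\la\sin\vt,x_0\ra>0 .
\]
This defines $\mu(\rho)$ near the density $\rho_0$ of $\Gamma_0$. We write $\mu',\mu''$ for its derivatives at $\rho_0$, and $c^2=\rho_0\mu'$.

For small $\sigma=(\nu,v)$, let $\Gamma_\sigma$ be the uniform state of density $\rho=\rho_0+\nu$, with $\gamma$ multiplied by $e^{iv\cdot r}$ and $\alpha$ by $e^{2iv\cdot R}$. Translations and the evolution \eqref{bdg} change $\Gamma_\sigma$ only by a constant phase of $\alpha$. The energy of the state at rest is stationary under the dilation of any one coordinate, so that
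\begin{equation}\label{virial}
T_{ab}(\Gamma_\sigma)=\rho v_av_b+P(\rho)\delta_{ab},\qquad dP=\rho\,d\mu .
\end{equation}

{\it Small oscillations}.
Let the subscripts 1 and 2 denote evaluation at $p+k/2$ and $p-k/2$, and put $\vt^\pm=(\vt_1\pm\vt_2)/2$. After the Bogoliubov rotation $\mathcal R$ that diagonalizes $\Gamma_0$, a tangent vector to the pure states has only an off-diagonal block $x+iy$, with real symmetric kernels $x$ and $y$. Rotating back gives
\begin{equation}\label{tangent}
\delta\gamma=-x\sin\vt^++iy\sin\vt^-,\qquad\delta\alpha=x\cos\vt^++iy\cos\vt^- .
\end{equation}
The linearization of eq.~\eqref{bdg} is $\partial_tx=By$, $\partial_ty=-Ax$, where
\[
A(k)=E_1+E_2+\cos\vt^+U\cos\vt^+,\qquad B(k)=E_1+E_2+\cos\vt^-U\cos\vt^- .
\]
Both operators are even in $k$, with $A(0)=A_0$ and $B(0)=K_0$.

Put $S=\sin\vt^+$. The gap equation gives $U(S\cos\vt^-)=-\Delta_{0,1}-\Delta_{0,2}$, and so
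\[
BS=-(p\cdot k)\sin\vt^-,\qquad\la S,BS\ra=\int(p\cdot k)(\gamma_{0,2}-\gamma_{0,1})\,dp=\rho_0k^2 .
\]
Expand $\la S,A^{-1}S\ra=\Pi_0+\Pi_2k^2+O(k^4)$, where $\Pi_0=1/\mu'$. The term of second order in $BS-c^2k^2A^{-1}S$ is
\[
\Upsilon=-\tfrac12(p\cdot k)(k\cdot\nabla_p\vt)-c^2k^2x_0 .
\]
The scalar product of $BS-c^2k^2A^{-1}S$ with $S$ is $-c^2\Pi_2k^4+O(k^6)$, so $\Upsilon\perp\alpha_0$. By rotational invariance the number $\beta$ defined by
\begin{equation}\label{beta}
2\beta=-\frac{\Pi_2}{\Pi_0}-\frac{\la\Upsilon,K_0^{-1}\Upsilon\ra}{\rho_0k^4}
\end{equation}
does not depend on $k$.

Put $\Omega=c^2k^2(1+2\beta k^2)$ and solve $(B-\Omega A^{-1})(S+Y)=0$ order by order. At second order $Y_2=-K_0^{-1}\Upsilon$. The equation for $Y_4$ is solvable if $-c^2\Pi_2k^4+\la\Upsilon,Y_2\ra-2\beta\rho_0k^4=0$, which is eq.~\eqref{beta}. We obtain a polynomial $Y=Y_2+Y_4$ in $k$, with Schwartz coefficients, such that
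\begin{equation}\label{mode}
AB(S+Y)=\Omega\,(S+Y)+O(k^6).
\end{equation}
This is the Bogoliubov-Anderson mode, with frequency $c|k|(1+\beta k^2+\dots)$.

{\it The equation of motion}.
We shall show that the condensate follows
\begin{equation}\label{nls}
i\partial_t\psi=-\tfrac14\nabla^2\psi+2\left[\mu(|\psi|^2)-\mu_0+w*|\psi|^2\right]\psi ,
\end{equation}
\[
\hat w(k)=\kappa k^2e^{-\ell^2k^2},\qquad\kappa=2\beta\mu'-\frac1{16\rho_0}.
\]
Here $\ell$ is any length large enough that $|\hat w|\le\mu'/2$. The equation is Galilean invariant, with the mass of a pair. We consider solutions $\psi=\sqrt{\rho_0+n}\,e^{2i\varphi}$, with $n$ and $\varphi$ periodic and $u=\nabla\varphi$, which satisfy
\begin{equation}\label{wave}
|\partial^l(n,u)|\lesssim\ep^{2+|l|}\qquad(|l|\le10,\quad0\le t\le t_0\ep^{-3}).
\end{equation}
Such solutions are constructed below.

To measure the error, let $W(r)=(1+r^2)^{-2}$, $p_0=1$ and $M=\Gamma-\Gamma^2$. Let $\Gamma^\theta$ be $\Gamma$ with $\alpha$ replaced by $e^{i\theta}\alpha$, and let $\tau_R$ translate $R$ to the origin. Define
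\begin{equation}\label{dist}
d_\sigma(\Gamma)^2=\min_\theta\sum_{a=0}^3\Big\{\|(\Gamma^\theta-\Gamma_\sigma)p_aW\|_{HS}^2+\tr(Wp_aMp_aW)\Big\},
\end{equation}
and $D(t)^2=\av d_{\sigma(R)}(\tau_R\Gamma)^2$ with $\sigma(R)=(n,u)(R,t)$. Thus $D$ is the distance of the whole state from the local equilibrium prescribed by $\psi$. With $\mathcal E$ the conserved energy in excess of that of $\Gamma_0$, the relative energy is
\[
\mathcal H=\mathcal E-\av\left[\mu'n(\rho-\rho_0)+u\cdot j\right]+\tfrac12\av\left[\mu'n^2+\rho_0u^2\right].
\]

Fix a radial Schwartz function $\chi$, with $\hat\chi$ of compact support and equal to 1 near $k=0$. The smoothed density, current and pair amplitude are
\[
N=\chi*\rho-\rho_0,\qquad J=\chi*j,\qquad\Phi=\Phi[\alpha]=\chi*\frac{\la\alpha_0,\alpha(R,\cdot)\ra}{\|\alpha_0\|^2}.
\]

\medskip\noindent
{\bf Theorem.} {\it Let $\psi$ solve eq.~\eqref{nls} and satisfy \eqref{wave}. Let $\Gamma$ solve eq.~\eqref{bdg} in the same cell, with $\mathcal E\lesssim\ep^4$. For small $\ep$ and $0\le t\le t_0\ep^{-3}$,
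\begin{equation}\label{main}
D(t)^2\lesssim|\mathcal H(0)|+\ep^6 .
\end{equation}
In particular, if $\mathcal H(0)=O(\ep^6)$, then
\begin{equation}\label{fields}
\av\Big(|N-n|+|J-\rho_0u|+\big|\tfrac12\,{\rm Im}\,\bar\Phi\nabla\Phi-u\big|\Big)\lesssim\ep^3 .
\end{equation}
The constants depend on $U,\mu_0,\ell,\chi,t_0$ and the constants in the hypotheses, but not on the cell.}
\medskip

Only the energy per volume is restricted, so the state may be mixed and $\Phi$ may have zeros. The proof takes the next five steps.

{\it The energy of an inhomogeneous state}.
For $z=\Gamma-\Gamma_\sigma$, the relation $\Gamma_\sigma^2=\Gamma_\sigma$ gives
\begin{equation}\label{constraint}
z-\Gamma_\sigma z-z\Gamma_\sigma=z^2+M .
\end{equation}
Take $\sigma=0$, multiply the upper left block by $E$, and take the trace. With $g=\gamma-\gamma_0$ and $m=\gamma-\gamma^2-\alpha\alpha^*\ge0$ this gives
\[
\Tr\xi g+{\rm Re}\la\Delta_0,\alpha-\alpha_0\ra=\Tr E\left[g^2+(\alpha-\alpha_0)(\alpha-\alpha_0)^*+m\right].
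\]
Since $K=E_1+E_2+U$ annihilates $\alpha_0$, it follows that
\begin{equation}\label{squares}
\mathcal E=\Tr Eg^2+\tfrac12\la\alpha,K\alpha\ra+\Tr Em .
\end{equation}
This identity and the following bound on $K$ are zero temperature versions of those used in Refs.\cite{fhss,dghl}.

We have $K(k)=\frac12\sum_\pm e^{\pm ik\cdot r/2}K_0e^{\mp ik\cdot r/2}\gtrsim2-\mathcal P_+-\mathcal P_-$, where $\mathcal P_\pm$ projects on $e^{\pm ik\cdot r/2}\alpha_0$. The normalized overlap of these two functions has modulus at most $1-{\rm const}\cdot\min(k^2,1)$, and $\|\mathcal P_\pm-\mathcal P\|\lesssim\min(|k|,1)$. Hence $K(k)\gtrsim\min(k^2,1)+1-\mathcal P$. Using also $K(k)+{\rm const}\gtrsim p^2+k^2$ and $\la\alpha_0,K(k)\alpha_0\ra\lesssim k^2$, we get for every symmetric kernel $f$
\begin{equation}\label{Kbound}
\|\nabla\Phi[f]\|^2+\|f-\Phi[f]\alpha_0\|_{H^1}^2\lesssim\la f,Kf\ra .
\end{equation}
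The amplitude $\Phi$ and its derivatives are uniformly bounded, being traces of the bounded operator $\alpha$ against Schwartz kernels. Eqs.~\eqref{squares} and \eqref{Kbound} then give $\Tr(1+p^2)\gamma\lesssim1+\mathcal E$.

Let $g'$ and $\alpha'$ be the derivatives with respect to $\nu$, at $\nu=0$, of the uniform states $\gamma_\nu$ and $\alpha_\nu$ at rest. They are given by eq.~\eqref{tangent} with $k=0$, $y=0$ and $x=x'=-\mu'x_0$. Put $\alpha^\flat=\alpha-n\Phi\alpha'$ and
\[
\mathcal S=\Tr E(g-ng')^2+\tfrac12\la\alpha^\flat,K\alpha^\flat\ra+\Tr Em .
\]
The function $s=\Phi[\alpha^\flat]$ is bounded, $s-\Phi$ and its gradient are $O(\ep^2)$, and
\[
\alpha=s(\alpha_0+n\alpha')+(\alpha^\flat-s\alpha_0)+n(\Phi-s)\alpha' .
\]
Freeze $s$ and $n$ at a point $R$, and put $\nu=n(R)$. Use eq.~\eqref{Kbound} and $\av|s(R+r)-s(R)|^2\le r^2\|\nabla s\|^2$. It follows that $\tau_R\gamma-\gamma_\nu$ and $\tau_R\alpha-s(R)\alpha_\nu$, in the weighted norm of eq.~\eqref{dist}, have mean square $\lesssim\mathcal S+\ep^6$.

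Next take the expectation of $\gamma-\gamma^2-\alpha\alpha^*=m$ in a fixed Gaussian centred at $R$, and subtract the same identity for the uniform state, for which $m=0$. This bounds $\big||s(R)|^2-1\big|$ by those two weighted norms and $[\tr W(\tau_Rm)W]^{1/2}$. Hence $s(R)$ may be replaced by a pure phase, and
\begin{equation}\label{local}
\av d_{(n,0)}(\tau_R\Gamma)^2\lesssim\mathcal S+\ep^6,\qquad\av d_0(\tau_R\Gamma)^2\lesssim\mathcal E .
\end{equation}
The second bound is the case $n=0$, in which the errors $\ep^6$ are absent. It implies $D\lesssim\ep^2$ at all times considered.

{\it Local observables}.
By a linear form we mean $\tr f\gamma$, $\tr f\alpha$ or a complex conjugate, with $f$ a Schwartz kernel. Their time derivatives contain also bilinear forms such as $\tr f\gamma\Delta$ and $\tr f\Delta\bar\alpha$. All these forms are uniformly bounded on states. An {\it observable} is a real polynomial in them which is invariant under $\Gamma\to\Gamma^\theta$, plus integrals of $\rho$, $j$, $T$ against Schwartz functions. It is {\it regular} if it is a polynomial in linear forms alone. We write $X(R)=X(\tau_R\Gamma)$. Space derivatives of observables are observables, and so is the time derivative $\dot X$ of a regular one.

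Every observable has the expansion
\begin{equation}\label{taylor}
X(\Gamma)=X(\Gamma_\sigma)+X'_\sigma(z)+O(d_\sigma^2),\qquad z=\Gamma^\theta-\Gamma_\sigma ,
\end{equation}
with $\theta$ the minimizer in eq.~\eqref{dist}. Here $X'_\sigma$ is the trace against a Schwartz kernel that depends smoothly on $\sigma$ and is off-diagonal with respect to $\Gamma_\sigma$. In particular $|X'_\sigma(z)|\lesssim d_\sigma$.

To prove this, write a Schwartz kernel as $WfW$ with $f$ bounded. The quadratic part of a bilinear form is then $\lesssim\|zW\|_{HS}^2$, and the same holds for the potential part of $T$. The expansion passes to products because all factors are bounded. The remaining observables have the form $\tr(p_af_{ab}p_b\gamma)$, with Schwartz functions $f_{ab}$ and $0\le a,b\le3$. In these we substitute $\gamma=\gamma^2+\alpha\alpha^*+m$. The terms linear in $z$ then have Schwartz kernels, and the rest is $\lesssim d_\sigma^2$. Finally, by eq.~\eqref{constraint} the diagonal part of $z$ is $(1-2\Gamma_\sigma)(z^2+M)$, whose contribution is $O(d_\sigma^2)$.

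Eq.~\eqref{taylor} shows at once that \eqref{main} implies \eqref{fields}.

On the tangent vector \eqref{tangent} with wave number $k$, the functional $X'_0$ takes the form $\int[a(k)x+b(k)y]\,dp$, with $a,b$ even in $p$ and Schwartz in $(k,p)$. We call $(a,b)$ the {\it symbol} of $X$. The symbols of $N$, $J$, $\nabla X$ and $\dot X$ are, respectively,
\[
\hat\chi\,(-S,0),\qquad\hat\chi\,(0,ip\sin\vt^-),\qquad ik\,(a,b),\qquad(-Ab,Ba).
\]
Phase invariance means that $b(0)\perp\alpha_0$.

Conversely, every real Schwartz functional with this property comes from a regular observable. Invert eq.~\eqref{tangent} to write the functional as $\tr f_1\delta\gamma+{\rm Re}\tr f_2\delta\alpha$. Then $\tr f_2\alpha_0$ is real, and
\begin{equation}\label{realize}
X=\tr f_1(\gamma-\gamma_0)+{\rm Re}\left(\bar\Phi\tr f_2\alpha\right)-\tfrac12(1+|\Phi|^2)\tr f_2\alpha_0
\end{equation}
has the required symbol. It vanishes at $\Gamma_0$ and depends linearly on the symbol. All regular observables introduced below vanish at $\Gamma_0$.

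Call $F$ {\it flat} if $F(\Gamma_0)=0$ and its symbol is zero. If $X(\Gamma_0)=0$ and $X$ has a symbol $(a,0)$ with $a=O(k^l)$, then Taylor's formula in $k$ and eq.~\eqref{realize} give
\begin{equation}\label{gradient}
X=\partial^l\tilde X+F ,
\end{equation}
with $F$ flat. Here $\partial^l\tilde X$ stands for a sum of derivatives of order $l$ of regular observables.

The map $\Gamma(r_1,r_2)\to\overline{\Gamma(-r_1,-r_2)}$ reverses space and time and leaves each $\Gamma_\sigma$ fixed. It splits every observable into an {\it even} and an {\it odd} part. The smoothed $\rho,j,T$ are even, each space or time derivative changes the parity, and odd observables vanish on all $\Gamma_\sigma$. A symbol is even when $a$ is even and $b$ is odd in $k$. From eqs.~\eqref{local} and \eqref{taylor}, for observables vanishing at $\Gamma_0$,
\begin{equation}\label{sizes}
\av|X|\lesssim\begin{cases}
\ep^2&\text{in general},\\
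\ep^4&X\text{ flat},\\
D&X\text{ odd},\\
\ep^2D&X\text{ odd and flat}.
\end{cases}
\end{equation}

{\it The relative energy controls the error}.
We show that
\begin{equation}\label{coercive}
D^2\lesssim\mathcal H+\ep^6 .
\end{equation}
Replacing $n$, $u$ or $u^2$ by its convolution with $\chi$ costs $O(\ep^{10})$. We may thus exchange $\rho-\rho_0$ and $j$ for $N$ and $J$ when they are averaged against these functions.

Make the gauge transformation $\gamma\to e^{-i\varphi}\gamma e^{i\varphi}$, $\alpha\to e^{-i\varphi}\alpha e^{-i\varphi}$. It changes $\mathcal E$ into $\mathcal E-\av(u\cdot j)+\frac12\av(\rho u^2)$, which is still $O(\ep^4)$. It changes $\mathcal H$ into the same expression with $u=0$, up to $\frac12\av[(\rho-\rho_0)u^2]=O(\ep^6)$. Since $\varphi(R+r)=\varphi(R)+u(R)\cdot r+O(\ep^3r^2)$, it turns $d_{(n,u)}$ into $d_{(n,0)}$, up to a bounded factor and an error $O(\ep^3)$. So we may take $u=0$. By eq.~\eqref{local} it is then enough to prove $\mathcal S=\mathcal H+O(\ep^6)$.

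Expand the squares in $\mathcal S$. The terms free of $n$ give $\mathcal E$. The terms quadratic in $n$ are
\[
\av\left[n^2\la g',Eg'\ra+\tfrac12n^2|\Phi|^2\la\alpha',K_0\alpha'\ra\right]+O\left(\ep^6+\|\nabla(n\Phi)\|^2\right).
\]
We have $\av\big||\Phi|^2-1\big|\lesssim\ep^2$ and $\|\nabla\Phi\|^2\lesssim\ep^4$. This expression therefore equals $\frac12\la x',A_0x'\ra\av n^2=\frac12\mu'\av n^2$, up to $O(\ep^6)$.

The cross terms are $-\av(nX)+O(\ep^{10})$, with the regular observable
\[
X=\la\hat\chi\,(E_1+E_2)g',g\ra+{\rm Re}\left[\bar\Phi\,\la\hat\chi_1K\alpha',\alpha\ra\right].
\]
In this formula $k=-i\nabla_R$, the brackets are integrals over $p$, and $\hat\chi_1$ is a smooth radial cutoff equal to 1 on ${\rm supp}\,\hat\chi+{\rm supp}\,\hat\chi$. Because $K_0\alpha_0=0$, $X$ vanishes at $\Gamma_0$, and its symbol is $(a,0)$ with
\[
a=-\hat\chi S(E_1+E_2)g'+\hat\chi_1\cos\vt^+K\alpha' .
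\]
This is even in $k$, and $a(0)=A_0x'=-\mu'\sin\vt$. By eq.~\eqref{gradient}, $X=\mu'N+\partial^2\tilde X+F$. Eq.~\eqref{sizes} then gives $\av(nX)=\mu'\av(nN)+O(\ep^6)$, which completes the proof of \eqref{coercive}.

{\it Elimination of the fast motion}.
Write $\Sigma=(N,J/\rho_0)$. Every even observable with $X(\Gamma_0)=0$ can be decomposed as
\begin{equation}\label{split}
X=q_j\Sigma_j+\dot C+\nabla\cdot\tilde C+F,\qquad q_j=\partial X(\Gamma_\sigma)/\partial\sigma_j\big|_{\sigma=0},
\end{equation}
with $C,\tilde C$ regular and odd, and $F$ flat.

Indeed, let $(a,b)$ be the symbol of $X$. Since $\la\sin\vt,A_0^{-1}\sin\vt\ra>0$, we can choose $q_0$ so that $b_1=-A_0^{-1}(a(0)+q_0\sin\vt)$ is orthogonal to $\alpha_0$. Let $C$ have the symbol $\hat\chi\,(K_0^{-1}b(0),b_1)$. The symbol of $X-q_0N-\dot C$ vanishes at $k=0$, so it has the form $ik_e(a_e,b_e)$. The symbol of $J_a$ has the same form, with
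\[
\la\alpha_0,b_e(0)\ra=\tfrac12\int\alpha_0\,p_a\,\partial_e\vt\,dp=\tfrac12\rho_0\delta_{ae}.
\]
After subtracting a combination of the $J_a$ we therefore have $b_e(0)\perp\alpha_0$, and eq.~\eqref{realize} supplies $\tilde C_e$. What remains is flat. Taking the even part of the identity makes $C$ and $\tilde C$ odd, and evaluating it on $\Gamma_\sigma$ identifies the $q_j$.

We write $\simeq$ for equality up to terms whose integral from $0$ to $t$ is $O(\ep^6+\ep^3\int_0^tD^2)$. For $t\le t_0\ep^{-3}$ this includes terms of size $\ep^9$, $\ep^6D$ and $\ep^3D^2$.

Let $F$ be even and flat, with $F(\Gamma_\sigma)=\frac12Q_{ij}\sigma_i\sigma_j+O(\sigma^3)$ and $Q$ symmetric. Let $f(R,t)$ be $O(\ep^3)$, with space and time derivatives $O(\ep^4)$. We claim that, with $\sigma=(n,u)$,
\begin{equation}\label{closure}
\av(fF)\simeq\av\left[f\,Q_{ij}\,\sigma_i\left(\Sigma_j-\tfrac12\sigma_j\right)\right].
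\end{equation}

Since $F'_0=0$, we have $F'_\sigma=\sigma_i\lambda_i+O(\sigma^2)$. The functional $F'_\sigma$ annihilates the phase direction at $\Gamma_\sigma$, and $F'_\sigma(\partial_j\Gamma_\sigma)=\partial_jF(\Gamma_\sigma)$. Differentiate both statements at $\sigma=0$. We find that $\lambda_i$ annihilates the phase direction at $\Gamma_0$, and that $\lambda_i(\partial_j\Gamma_\sigma|_0)=Q_{ij}$. Let $X_i$ be an even regular observable with differential $\lambda_i$. Applying eq.~\eqref{taylor} to $F$ and to $X_i$ gives, at each point,
\[
F=\tfrac12Q_{ij}\sigma_i\sigma_j+\sigma_i\left(X_i-Q_{ij}\sigma_j\right)+O\left(d_\sigma^2+|\sigma|^3\right).
\]
Insert the decomposition \eqref{split} of $X_i$, whose coefficients are $Q_{ij}$, and integrate by parts in space and time. The weight $f\sigma_i$ is $O(\ep^5)$ and its derivatives are $O(\ep^6)$. By eq.~\eqref{sizes} the odd correctors contribute $O(\ep^6D)$, the flat remainder $O(\ep^9)$, and the end points in time $O(\ep^7)$. This proves \eqref{closure}.

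We now apply the same idea to the conservation laws. Write $Y=k_ak_bY_{ab}$, with $Y_{ab}=Y_{ba}$ an even polynomial in $k$. Let $G_{ab}$ be an even regular observable with symbol $(\hat\chi Y_{ab},0)$, and let $C_{ab}$ be an odd regular observable with the same symbol as $\dot G_{ab}$. Put
\[
\tilde N=N+\partial_a\partial_bG_{ab},\qquad\tilde J_a=J_a-\partial_bC_{ab},\qquad L=1-2\beta\nabla^2 .
\]
From eq.~\eqref{cons} we have exactly
\begin{equation}\label{mass}
\partial_t\tilde N+\nabla\cdot\tilde J=\partial_a\partial_b\left(\dot G_{ab}-C_{ab}\right),
\end{equation}
where the bracket is odd and flat. We also have $\partial_t\tilde J_a+c^2\partial_aL\tilde N=-\partial_b\Theta_{ab}$, with
\[
\Theta_{ab}=\chi*T_{ab}-P(\rho_0)\delta_{ab}+\dot C_{ab}-c^2\delta_{ab}L\tilde N .
\]

The stress is invariant under complex conjugation of the state. Hence the even observable $\Theta_{ab}$ has a symbol $(\Lambda_{ab},0)$, with $\Lambda_{ab}=\Lambda_{ba}$ even in $k$. The symbol of $\tilde N$ is $-\hat\chi\,(S+Y,0)$, so that
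\[
-k_ak_b\Lambda_{ab}=\hat\chi\,(AB-\Omega)(S+Y)=O(k^6)
\]
by eq.~\eqref{mode}. It follows that $\Lambda_{ab}=\hat\chi\,k_ek_f\Lambda_{abef}+O(k^4)$, with $k_ak_bk_ek_f\Lambda_{abef}=0$.

Realize the first term as $-\partial_e\partial_fX_{abef}$, using eq.~\eqref{realize} for the symbols $(\hat\chi\Lambda_{abef},0)$. Since that formula is linear in the symbol, $\partial_a\partial_b\partial_e\partial_fX_{abef}$ vanishes identically. Treating the rest by eq.~\eqref{gradient} and taking even parts, we arrive at
\begin{equation}\label{momentum}
\partial_t\nabla\cdot\tilde J+c^2\nabla^2L\tilde N+\partial_a\partial_bF_{ab}=\partial^6\tilde X ,
\end{equation}
with $F_{ab}$ even and flat. All space and time derivatives of observables vanish on $\Gamma_\sigma$. Eq.~\eqref{virial} therefore gives
\begin{equation}\label{stress}
F_{ab}(\Gamma_\sigma)=\rho_0v_av_b+\tfrac12P''\nu^2\delta_{ab}+O(\sigma^3),\qquad P''=\mu'+\rho_0\mu'' .
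\end{equation}

{\it Growth of the relative energy}.
The hydrodynamic form of eq.~\eqref{nls} contains the quantum pressure $-\nabla^2\sqrt{\rho_0+n}\big/8\sqrt{\rho_0+n}$. By \eqref{wave} and the choice of $\kappa$, it reads
\begin{equation}\label{madelung}
\partial_tn+\nabla\cdot[(\rho_0+n)u]=0,\qquad
\partial_tu+\nabla\left[\mu'Ln+\tfrac12\mu''n^2+\tfrac12u^2\right]=O(\ep^7).
\end{equation}
Define
\[
I=\av\left[\left(\mu'Ln+\tfrac12\mu''n^2-\tfrac12u^2\right)\tilde N+u\cdot\tilde J\,\right],
\]
\[
I_0=\av\left[\tfrac12\mu'nLn+\tfrac12\rho_0u^2+\tfrac13\mu''n^3\right].
\]
By eq.~\eqref{sizes},
\begin{equation}\label{compare}
\mathcal E-I+I_0=\mathcal H+O(\ep^6+\ep^3D).
\end{equation}

Differentiate $I$ using eqs.~\eqref{mass} and \eqref{madelung}, and eq.~\eqref{momentum} averaged against $\varphi$. The right sides of eqs.~\eqref{mass} and \eqref{momentum} contribute $O(\ep^6D)$ and $O(\ep^9)$. The terms linear in $(n,u)$ that multiply $\tilde N$ and $\tilde J$ cancel, because $c^2=\rho_0\mu'$. In the quadratic terms we may replace $L,\tilde N,\tilde J$ by $1,N,J$, again at a cost $O(\ep^9+\ep^6D)$. This leaves
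\[
\frac{dI}{dt}\simeq\av\left[-P''\,n\,(\nabla\cdot u)\,N-\nabla(u^2)\cdot J+\partial_au_b\,F_{ab}\right].
\]
By eqs.~\eqref{closure} and \eqref{stress}, $F_{ab}$ may be replaced here by
\[
u_aJ_b+u_bJ_a-\rho_0u_au_b+P''\delta_{ab}\left(nN-\tfrac12n^2\right).
\]
Since $\partial_au_b$ is symmetric, all terms containing $N$ or $J$ cancel, and
\[
\frac{dI}{dt}\simeq-\av\left[\rho_0u_au_b\,\partial_au_b+\tfrac12P''n^2\,\nabla\cdot u\right].
\]
Eq.~\eqref{madelung} gives the same expression for $dI_0/dt$, up to $O(\ep^9)$.

Thus $d(\mathcal E-I+I_0)/dt\simeq0$. Combine this with \eqref{coercive} and \eqref{compare}, at times $0$ and $t$, and absorb the terms $\ep^3D$. We obtain
\[
D(t)^2\lesssim|\mathcal H(0)|+\ep^6+\ep^3\int_0^tD^2\,dt' .
\]
Gronwall's inequality gives eq.~\eqref{main}, and the theorem is proved.

We turn to the construction of the waves, and to what the theorem implies for the local equation.

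{\it The existence of the waves}.
Take initial values $n=\ep^2n_0(\ep R)$ and $\varphi=\ep\varphi_0(\ep R)$, with any smooth periodic $n_0,\varphi_0$. Following Grenier\cite{grenier}, write $\psi=Ze^{2i\varphi_1}$, with $Z$ complex and $V=\nabla\varphi_1$. Eq.~\eqref{nls} is solved by
\[
\partial_tZ+V\cdot\nabla Z+\tfrac12Z\,\nabla\cdot V=\tfrac i4\nabla^2Z,\qquad
\partial_tV+V\cdot\nabla V+2\mathcal M\,{\rm Re}(\bar Z\nabla Z)=0 .
\]
Here $\mathcal M=\mu'(|Z|^2)+w*{}$ is bounded, positive and invertible while $Z$ is near $\sqrt{\rho_0}$. Consider
\[
\mathcal G=\sum_{|l|\le14}\ep^{-2|l|}\left(\|\partial^l(Z-\sqrt{\rho_0})\|^2+\tfrac14\la\partial^lV,\mathcal M^{-1}\partial^lV\ra\right).
\]
In $d\mathcal G/dt$ the Laplacian drops out and the coupling terms of highest order cancel. The operators $\partial_t\mathcal M$ and $[V\cdot\nabla,\mathcal M]$ have norm $O(\ep\mathcal G^{1/2})$. The standard commutator estimates then give $d\mathcal G/dt\lesssim\ep\,\mathcal G^{3/2}$. As $\mathcal G(0)\lesssim\ep^4$, the usual regularization argument yields a solution up to a time $t_0\ep^{-3}$, with $t_0>0$ independent of $\ep$. Sobolev's inequality in the variable $\ep R$ gives \eqref{wave}. The argument applies equally to $w=0$.

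For each such wave there are states with $\mathcal H(0)=O(\ep^6)$. Let $x$ be the real symmetric operator with kernel $n(R)x'(r)$, and form the pure state
\[
\mathcal R\begin{pmatrix}\sin^2x&\sin x\cos x\\ \sin x\cos x&\cos^2x\end{pmatrix}\mathcal R^* .
\]
It differs from $\Gamma_0$ by the tangent vector $(x,0)$ and a remainder that is $O(\ep^4)$ in $H^1$. Hence $\mathcal E=\frac12\la x,Ax\ra+O(\ep^6)=\frac12\mu'\av n^2+O(\ep^6)$, and $\av[n(\rho-\rho_0)]=\av n^2+O(\ep^6)$. The gauge transformation by $e^{i\varphi}$ gives the required state.

{\it The Bogoliubov-Anderson mode at weak coupling}.
Replace $U$ by $\lambda U$. Let $v_F=\sqrt{2\mu_0}$, and let $\delta$ be the value of $\Delta_0$ at $|p|=v_F$. We prove that
\begin{equation}\label{weak}
\beta=-\frac{v_F^2}{45\,\delta^2}\,(1+o(1))\qquad(\lambda\to0).
\end{equation}
This is the value known from formal calculations for a contact interaction\cite{schakel,kcs}.

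Let $\mathcal B$ be the ball $|p|\le2v_F$, and let $\|f\|_*=\max_{|l|\le2}\sup(1+|p|)^8|\partial^lf|$. Then
\[
\|Uf\|_*\lesssim\int_{\mathcal B}|f|+\sup_{p\notin\mathcal B}(1+|p|)^8|f| .
\]
Apply this to $\Delta_0=-\frac12\lambda U\sin\vt$, noting that $\Delta_0\gtrsim\lambda\int_{\mathcal B}\sin\vt$ on $\mathcal B$. For small $\lambda$ we find that $\|\Delta_0\|_*\lesssim\delta\lesssim\lambda$, that $\Delta_0\asymp\delta$ on $\mathcal B$, and that $\lambda\int_{\mathcal B}E^{-1}\lesssim1$.

The radial function $\eta=\partial_\mu\Delta_0$ satisfies
\[
\eta=-\lambda U(x_0\cos\vt),\qquad x_0=(\sin\vt+\eta\cos\vt)/2E .
\]
The same bound therefore gives $\|\eta\|_*\lesssim\lambda+|\eta(v_F)|$. Differentiating $K_0\alpha_0=0$ in $\mu$ and pairing with $\alpha_0$ gives $\int\eta\sin^3\vt=\int\sin^2\vt\cos\vt$.

In $\mathcal B$ put $\xi=\delta s$ and $h=(1+s^2)^{1/2}$. Take $|k|=1$, and let $\zeta$ be the cosine of the angle between $p$ and $k$. The measure $dp/\delta$ is bounded by a multiple of $ds\,d\zeta$, and tends to $\mathcal N\,ds\,d\zeta/2$ with $\mathcal N=v_F/2\pi^2$. By dominated convergence the right side of the last identity is $o(\delta)$. Its left side is $2\mathcal N\delta\,\eta(v_F)(1+o(1))+O(\delta^2\|\eta\|_*)$. Hence $\|\eta\|_*\to0$.

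With $\partial=k\cdot\nabla_p$ we now have the pointwise limits
\[
\delta x_0\to\frac1{2h^2},\qquad
\delta\,\partial\vt\to-\frac{v_F\zeta}{h^2},\qquad
\delta^2\partial^2\vt\to\frac{2v_F^2\zeta^2s}{h^4},\qquad
\delta\,\partial^2E\to\frac{v_F^2\zeta^2}{h^3}.
\]
The four quantities are bounded on $\mathcal B$ by multiples of $h^{-1}$, $h^{-2}$, $h^{-3}$ and $1$. These bounds justify the limits below, to which the exterior of $\mathcal B$ does not contribute.

First, $\Pi_0\to\mathcal N$ and $\rho_0\to\mathcal Nv_F^2/3$, so $c^2\to v_F^2/3$. Next, expanding $S$ and $A$ to second order in $k$ gives
\[
\Pi_2=\tfrac14\int\left[(\cos\vt-\eta\sin\vt)\,x_0\,\partial^2\vt-x_0^2\,\partial^2E\right]dp ,
\]
and therefore
\[
\delta^2\Pi_2\to\frac{\mathcal Nv_F^2}{12}\int\frac{s^2-\frac14}{h^7}\,ds=\frac{\mathcal Nv_F^2}{12}\left(\frac4{15}-\frac14\cdot\frac{16}{15}\right)=0 .
\]
Finally $\delta\Upsilon\to v_F^2(\zeta^2-\frac13)/2h^2$. With $f=\Upsilon/2E$,
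\[
\delta^2\la\Upsilon,f\ra\to\mathcal Nv_F^4\cdot\frac4{45}\int\frac{ds}{8h^5}=\frac2{135}\,\mathcal Nv_F^4 .
\]

It remains to compare $K_0^{-1}$ with $1/2E$. The function $\Upsilon'=\Upsilon-K_0f=-\lambda Uf$ is orthogonal to $\alpha_0$, and
\[
\la\Upsilon,K_0^{-1}\Upsilon\ra=\la\Upsilon,f\ra+\la\Upsilon',f\ra+\la\Upsilon',K_0^{-1}\Upsilon'\ra .
\]
We have $\int|f|\lesssim1/\delta$ and $\|\Upsilon'\|_*\lesssim\lambda/\delta$, so the middle term is $O(\lambda/\delta^2)$.

The last term is the supremum of $|\la\Upsilon',f_1\ra|^2/\la f_1,K_0f_1\ra$. By adding a multiple of $\alpha_0$ we may assume $\int_{\mathcal B}f_1=0$. Eq.~\eqref{gsr}, restricted to $\mathcal B\times\mathcal B$, and Schwarz's inequality then give $\la f_1,K_0f_1\ra\gtrsim\lambda(\int_{\mathcal B}|f_1|)^2$. Since $E\gtrsim1$ outside $\mathcal B$, the definition of $K_0$ gives in turn $\int_{\mathcal B^c}|f_1|^2\lesssim\la f_1,K_0f_1\ra$. Hence the last term is also $O(\lambda/\delta^2)$.

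Inserting these limits in eq.~\eqref{beta} proves eq.~\eqref{weak}. In particular $\kappa<0$ for all small $\lambda$.

{\it The failure of the local equation}.
The equation of Ref.\cite{atz}, with the potential $2\mu$ used there for the collective mode and without the term $a_0$, which is quadratic in gradients, is eq.~\eqref{nls} with $w=0$. Suppose that $\kappa\ne0$. Let $\psi$ solve eq.~\eqref{nls} and let $\psi^{\rm loc}$ solve the local equation. For both take the data $n=b\ep^2\cos(k\cdot R)$ and $\varphi=0$, with $|k|=\ep$ and $0<b\le1$.

The estimate of $\mathcal G$ shows that both solutions satisfy \eqref{wave}, with constants proportional to $b$ and with $t_0$ independent of $b$. The nonlinear terms in the equations for $(n,u)$ are then $O(b^2\ep^5)$. By Duhamel's formula, the Fourier coefficients of the two densities at $k$ are
\[
\tfrac12b\ep^2\left[\cos\omega t+O(b)\right]\qquad\text{and}\qquad\tfrac12b\ep^2\left[\cos\omega^{\rm loc}t+O(b)\right].
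\]
Here $\omega^2=k^2(c^2+\rho_0\hat w+k^2/16)$, and $\omega-\omega^{\rm loc}=\rho_0\kappa\ep^3/2c+O(\ep^5)$.

Fix $t_1\in(0,t_0)$ with $\rho_0|\kappa|t_1/2c<1$, and choose $t=t_1\ep^{-3}+O(\ep^{-1})$ such that $\cos\omega t=0$. Then $|\cos\omega^{\rm loc}t|$ is bounded away from zero. For small fixed $b$ the two densities therefore differ by at least a constant times $\ep^2$. By eq.~\eqref{fields} the BdG solution constructed above follows $\psi$ to within $O(\ep^3)$. Consequently
\[
\av\left|\chi*\rho-|\psi^{\rm loc}|^2\right|\gtrsim\ep^2 ,
\]
which is the size of the wave itself. By eq.~\eqref{weak} this happens at every sufficiently weak coupling. The same argument excludes every other value of $\kappa$ in eq.~\eqref{nls}.

To summarize, weakly nonlinear long waves of a BCS condensate at finite density obey a Galilean invariant nonlinear Schr\"odinger equation, with relative error $O(\ep)$, throughout the time in which they steepen and disperse. The equation must contain a nonlocal term, whose coefficient is fixed by eq.~\eqref{beta} and which at weak coupling reverses the sign of the dispersion. The starting point was the BdG equation with the pairing interaction only. The Hartree and exchange terms, the electromagnetic field, and waves of large amplitude are not covered.

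\end{document}
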